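\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal diameter estimates]{Optimal diameter estimates for long time solutions of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper and lower diameter bounds for the normalized K\"ahler-Ricci flow on a compact K\"ahler manifold with nef canonical bundle, in which the initial metric enters only through one integral of its potential. Both bounds are optimal. In particular, the diameter at time $t$ is bounded independently of the initial metric in a given K\"ahler class if and only if $t>\log(1+1/\alpha)$, where $\alpha$ is Tian's invariant of the class. We also prove, without using abundance, that all solutions starting in the same class are uniformly asymptotic to each other in the Gromov-Hausdorff distance.
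\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{H} restricts on a compact K\"ahler manifold $X$ of complex dimension $n$ to the K\"ahler-Ricci flow
\begin{equation}\label{unkrf}
\frac{\partial\omega}{\partial t}=-Ric(\omega),\qquad \omega|_{t=0}=\omega_0 ,
\end{equation}
whose study began with Cao \cite{Ca}. By \cite{TZ}, the solution exists for all time exactly when $K_X$ is nef. The analytic minimal model program of Song and Tian \cite{ST} predicts that in this case the normalized flow
\begin{equation}\label{krf}
\frac{\partial g}{\partial t}=-Ric(g)-g,\qquad g|_{t=0}=g_0 ,
\end{equation}
converges to a canonical metric space. A diameter bound is the first geometric step toward this prediction.

We recall what is known, starting with semi-ample $K_X$. When ${\rm Kod}(X)=n$, the diameter was bounded by Wang \cite{W}. When $0<{\rm Kod}(X)<n$, it was bounded by Song, Tian and Zhang \cite[Theorem 1.1]{STZ} for projective $X$, provided that the Ricci curvature stays bounded near one fibre over the canonical model $X_{can}$. Jian and Song \cite{JS} removed this proviso, and Hein, Lee and Tosatti \cite{HLT} later showed that it holds near all regular fibres. Gromov-Hausdorff convergence to $X_{can}$ was proved by Lee, Tosatti and Zhang \cite{LTZ}, building on \cite{Sz}. For nef $K_X$, a diameter bound follows from the work of Guo, Phong, Song and Sturm \cite{GPSS1, GPSS2}, Guedj and T\^o \cite{GT} and Vu \cite{Vu}.

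In these results the initial metric is fixed, and the bound depends on it in an unspecified way. In this paper we determine that dependence. Fix a K\"ahler metric $\omega_X$ and let $\Omega=\omega_X^n/\int_X\omega_X^n$. For an initial metric $\omega_0=\omega_X+\ddbar\phi$ with $\sup_X\phi=0$, we put
$$\I(t)=1+\log\int_X\exp\left(\frac{-\phi}{e^t-1}\right)\Omega .$$
This is a nonincreasing function of $t>0$, and $\I(t)\geq1$. Our main result is the following.

\begin{theorem}\label{main1}
Let $(X,\omega_X)$ be a compact K\"ahler manifold with nef canonical bundle. For any $t_0>0$ there exists $C=C(X,\omega_X,t_0)>0$ such that for every initial K\"ahler metric in $[\omega_X]$ and all $t\geq t_0$, the solution of (\ref{krf}) satisfies
\begin{equation}\label{twosided}
C^{-1}\log \I(t)-C\ \leq\ diam(X,g(t))\ \leq\ C\,\I(t).
\end{equation}
\end{theorem}

For a single solution, Theorem \ref{main1} recovers the diameter bounds quoted above, and its proof does not use them. For a family of solutions it gives a necessary and sufficient condition: the diameters at time $t$ are bounded if and only if the numbers $\I(t)$ are. This appears to be new even when $K_X$ is ample. The lower bound cannot hold uniformly as $t_0\to0$. It also fails without nefness, as one sees by pulling back the Fubini-Study metric by automorphisms of $\mathbb{CP}^n$.

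Tian's invariant $\alpha\in(0,\infty)$ of $[\omega_X]$ is the supremum of those $a$ for which $\int_Xe^{-a\phi}\Omega$ is bounded over all $\phi$ as above \cite{Ti}. It acquires the following metric meaning.

\begin{corollary}\label{cor}
Let $K_X$ be nef and let $t_*=\log(1+1/\alpha)$.
\begin{enumerate}
\item If $t_1>t_*$, then $diam(X,g(t))$ is bounded uniformly over all $t\geq t_1$ and all initial metrics in $[\omega_X]$. If $0<t\leq t_*$, then $diam(X,g(t))$ is unbounded as the initial metric varies in $[\omega_X]$.
\item There exists $D=D(X,\omega_X)$ such that every solution of (\ref{krf}), starting in any K\"ahler class, satisfies $diam(X,g(t))\leq D$ as soon as $e^t\geq 1+D\int_X\omega_0\wedge\omega_X^{n-1}$.
\end{enumerate}
\end{corollary}

Integrability exponents are known to govern the time at which the flow smooths out a singular current, by Guedj and Zeriahi \cite{GZ} and Di Nezza and Lu \cite{DL}. The geometry of such flows is studied in \cite{DGL1, DGL2}, and the contracting cusp on a surface \cite{TY} is a model for our examples. The boundedness assertions in Corollary \ref{cor} could also be obtained by combining the estimates of \cite{GZ} and \cite{GPSS2}. The new points are the rate in (\ref{twosided}) and the converse. Neither side of (\ref{twosided}) can be improved.

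\begin{theorem}\label{main2}
The following hold.
\begin{enumerate}
\item For every $(X,\omega_X)$ with nef canonical bundle, there exist $t>0$, $c>0$ and a sequence of initial metrics in $[\omega_X]$ along which $\I(t)\to\infty$ and $diam(X,g(t))\geq c\,\I(t)$.
\item In every dimension there exist such a pair $(X,\omega_X)$, $t>0$, $C>0$ and a sequence of initial metrics in $[\omega_X]$ along which $\I(t)\to\infty$ and $diam(X,g(t))\leq C\log\I(t)$.
\end{enumerate}
\end{theorem}

It is conjectured in \cite[Conjecture 1.1]{STZ} that the flow converges whenever $K_X$ is nef. We show that in this generality the whole metric space forgets the initial metric.

\begin{theorem}\label{main3}
Let $K_X$ be nef. Then
$$\lim_{t\to\infty}\ \sup\ d_{GH}\big((X,g(t)),(X,\tilde g(t))\big)=0,$$
where the supremum is over all pairs of solutions of (\ref{krf}) starting in $[\omega_X]$. In particular, when $K_X$ is semi-ample, the convergence to $X_{can}$ in \cite{LTZ} is uniform over all initial metrics in $[\omega_X]$.
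\end{theorem}

A proof of the abundance conjecture has recently been announced (see the discussion in \cite{Ko}), but we do not use it. Without abundance, Theorem \ref{main3} shows that the set of limits depends only on the initial class. It does not show that this set is a single point.

The upper bound in Theorem \ref{main1} combines an effective form of the openness theorem \cite{Be, GuZh} with auxiliary Monge-Amp\`ere equations, in the spirit of \cite{GPSS1}. Distance functions are treated as elements of the complex Sobolev space, as in \cite{Vi, Vu}. The logarithmic rate comes from a weighted Hardy inequality. The lower bound uses a Ding-type functional and Bamler's heat kernel estimates \cite{Ba}. Theorem \ref{main3} rests on the fact that a $C^0$-small change of potential can hardly increase distances in a time slice of the flow, however large its curvature may be.

The paper is organized as follows. We prove the upper bound in section 2, and the lower bound and Corollary \ref{cor} in section 3. Theorems \ref{main2} and \ref{main3} are proved in sections 4 and 5.

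\section{Proof of the upper bound in Theorem \ref{main1}}

In this section we prove the upper bound, uniformly in the K\"ahler class. We write $g=\omega(\cdot,J\cdot)$, $\Delta=tr_\omega\ddbar$ and $R=tr_\omega Ric(\omega)$. Thus $\Delta$ and $R$ are half of their Riemannian counterparts, and $h$ is $1$-Lipschitz if and only if $2\ii\partial h\wedge\dbar h\leq\omega$ almost everywhere.

The solution of (\ref{krf}) at time $t$ is $1-e^{-t}$ times the time one slice of the solution of (\ref{unkrf}) starting from $\omega_0/(e^t-1)$. It therefore suffices to study $\omega=\omega_1$, where $\omega_t$ solves (\ref{unkrf}) and
$$\omega_0=\chi_0+\ddbar\varphi_0,\qquad -A\omega_X\leq\chi_0\leq A\omega_X,\qquad\sup_X\varphi_0=0 .$$
Constants in this section depend only on $X,\omega_X,A$. We put $Z=\int_Xe^{-\varphi_0}\Omega\geq1$, so that $1+\log Z$ corresponds to $\I(t)$. With $\chi_t=\chi_0-tRic(\omega_X)$ we have
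$$\omega_t=\chi_t+\ddbar\varphi_t,\qquad \dot\varphi_t=\log(\omega_t^n/\Omega).$$
The volume $\V_t=\int_X\omega_t^n$ is nondecreasing since $K_X$ is nef. The maximum principle gives $\ddot\varphi=-R\leq n/t$. Hence $\varphi_t-nt\log t$ is concave in $t$, and
\begin{equation}\label{vol}
\omega_t^n\leq e^{n+(\varphi_t-\varphi_0)/t}\,\Omega .
\end{equation}
Let $v=\varphi_1-\sup_X\varphi_1$ and $m=\omega^n/\V_1$.

\begin{lemma}\label{basic}
We have $|\sup_X\varphi_1-\log\V_1|\leq C$ and $m\leq Ce^{v-\varphi_0}\Omega$. Moreover $m(E)\geq\Omega(E)e^{-C/\Omega(E)}$ for every Borel set $E$ of positive measure.
\end{lemma}

\begin{proof}
Let $T=\max(2,2A/\alpha)$, so that $\int e^{-\varphi_0/T}\Omega\leq C$. For $t\leq T$ we have $\ddbar\varphi_t\geq-C\omega_X$, and so $\sup\varphi_t\leq\int\varphi_t\Omega+C$. Jensen's inequality gives $\int\dot\varphi_t\Omega\leq\log\V_t$, whence $\int\varphi_1\Omega\leq\log\V_1$. Integrating (\ref{vol}) at time $T$ gives $\int\varphi_T\Omega\geq T\log\V_1-C$. By concavity,
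$$\varphi_1\geq(1-1/T)\varphi_0+\varphi_T/T-C,\qquad \varphi_T\leq\varphi_1+(T-1)\dot\varphi_1+C.$$
The first inequality yields $\int\varphi_1\Omega\geq\log\V_1-C$. Together with (\ref{vol}), this proves the first two claims. The second inequality yields
$$-C\leq\int_X\log\frac m\Omega\ \Omega\leq\Omega(E)\log\frac{m(E)}{\Omega(E)}+1 ,$$
where we used Jensen's inequality on $E$ and $\log x\leq x$ on its complement.
\end{proof}

The next lemma is a variant of the effective openness theorems of \cite{Be, GuZh}. We include a proof because we need a bound for the integral.

\begin{lemma}\label{open}
There exist $c,C>0$ such that $\int_Xe^{-(1+cZ^{-2})\varphi_0}\Omega\leq CZ$.
\end{lemma}

\begin{proof}
After adding local potentials, it suffices to treat a smooth strictly plurisubharmonic function $u\leq-2$ on the unit ball $B\subset\mathbb C^n$ with $\int_Be^{-u}\leq CZ$, and to estimate the integral over $\frac12B$. We use the following estimate \cite{BC}. Let $\Phi$ be plurisubharmonic, and let $\lambda$ be strictly plurisubharmonic with $\ii\partial\lambda\wedge\dbar\lambda\leq\ddbar\lambda$. Then for a $\dbar$-closed $(0,1)$-form $f$ there is a solution of $\dbar\sigma=f$ with
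$$\int_B|\sigma|^2e^{\lambda/2-\Phi}\leq C\int_B|f|^2_{\ddbar\lambda}e^{\lambda/2-\Phi}.$$

Let $s_1=\lceil C_1Z^2\rceil$ with $C_1$ large. There is an integer $s\in[s_1,2s_1)$ such that the integral of $e^{-u}$ over $\Sigma=\{-s-1\leq u<-s\}$ is at most $CZ/s$. Put
$$p=1+1/s,\quad \Phi=pu,\quad \rho=\log(e^u+e^{-s}),\quad\lambda=-\log(-\rho).$$
Let $f=\dbar\zeta(u)$, where $\zeta$ is a standard cut-off function equal to $1$ below $-s-1$ and to $0$ above $-s$. On $\Sigma$ we have $\ddbar\lambda\geq cs^{-1}\ii\partial u\wedge\dbar u$. Therefore
\begin{equation}\label{dbar}
\int_B|\sigma|^2(-\rho)^{-1/2}e^{-pu}\leq CZs^{-1/2}.
\end{equation}
The weight on the left is at least $1$, because $-\rho\leq-u$. So the holomorphic function $F=\zeta(u)-\sigma$ has $\int_B|F|^2\leq CZ(e^{-s}+s^{-1/2})$, and $|F|\leq1/2$ on $\frac12B$ if $C_1$ is large. Thus $|\sigma|\geq1/2$ on $\frac12B\cap\{u\leq-s-1\}$. Since $-\rho\leq s$, (\ref{dbar}) bounds the integral of $e^{-pu}$ over this set by $CZ$. On the rest of $B$ we have $e^{-pu}\leq Ce^{-u}$.
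\end{proof}

Let $P_\chi=\sup\{u\leq0\ |\ \chi_1+\ddbar u\geq0\}$. We will use the uniform $L^\infty$-estimate for degenerating K\"ahler classes (\cite{GPTW, GPSS1}; see also \cite{BEGZ}). It states that if $\chi_1+\ddbar u$ is a K\"ahler metric with volume form $\V_1f\Omega$ and $\sup u=0$, then
\begin{equation}\label{linf}
P_\chi-C\leq u\leq P_\chi,
\end{equation}
where $C$ depends only on $X,\omega_X,A$ and an upper bound for
$$N(f)=\int_Xf(1+\log^+f)^{n+1}\Omega .$$
By \cite{Y} there is a K\"ahler metric $\hat\omega=\chi_1+\ddbar\hat\varphi$ with $\hat\omega^n=\V_1\Omega$ and $\sup\hat\varphi=0$. We put $w=v-\hat\varphi$, so that $\omega=\hat\omega+\ddbar w$ and $v\leq w$.

\begin{lemma}\label{aux}
If $f\geq0$ is smooth and $K\geq\max(1,N(f))$, then there is a smooth function $\psi$ with $-C\leq\psi\leq0$, $\hat\omega+\ddbar\psi>0$ and
$$(\hat\omega+\ddbar\psi)^n\geq\V_1f\Omega/(2K).$$
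\end{lemma}

\begin{proof}
Choose $c\in[1/2,1]$ so that $f/(2K)+c$ is a probability density. Its $N$-functional is bounded by a dimensional constant. Solve the corresponding Monge-Amp\`ere equation, and apply (\ref{linf}) to the solution and to $\hat\varphi$.
\end{proof}

\begin{lemma}\label{oscl}
We have $-C(1+\log Z)\leq w\leq C$.
\end{lemma}

\begin{proof}
The upper bound follows from $v\leq P_\chi\leq\hat\varphi+C$. By Lemma \ref{open}, Lemma \ref{aux} applies to $f=e^{-\varphi_0}$ with $K=CZ^{2n+3}$. At a minimum point of $w-\psi$, Lemma \ref{basic} gives
$$Ce^{w-\varphi_0}\Omega\geq m\geq e^{-\varphi_0}\Omega/(2K).$$
Hence $\min(w-\psi)\geq-\log K-C$.
\end{proof}

We will use twice the following Hardy inequality. For a smooth closed positive $(n-1,n-1)$-form $\Theta$, a smooth function $u$ and a Lipschitz function $F$,
\begin{equation}\label{hardy}
\int_XF^2e^u\,\ddbar u\wedge\Theta\leq\int_Xe^u\,\ii\partial F\wedge\dbar F\wedge\Theta .
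\end{equation}
To see this, integrate $\int F^2\ddbar e^u\wedge\Theta$ by parts and apply the Cauchy-Schwarz inequality. The terms containing $\partial u\wedge\dbar u$ cancel.

\begin{lemma}\label{tail}
There exists $\lambda>0$ such that if $h$ is $1$-Lipschitz for $\omega$ and $\int h\,\Omega=0$, then $\int_Xe^{2\lambda|h|}dm\leq Ce^{\osc w}$.
\end{lemma}

\begin{proof}
The closed positive form $\omega$ has bounded mass. By Lelong's monotonicity formula, on every $\omega_X$-ball $B_r$ we have
$$\int_{B_r}|\nabla h|^2_{\omega_X}\Omega\leq C\int_{B_r}\omega\wedge\omega_X^{n-1}\leq Cr^{2n-2}.$$
The Poincar\'e and John-Nirenberg inequalities on $(X,\omega_X)$ then give $\int e^{2\lambda|h|}\Omega\leq C$ for some uniform $\lambda\in(0,1]$.

Now apply (\ref{hardy}) with $u=w$, $F=e^{\pm\lambda h}$ and $\Theta=\hat\omega^j\wedge\omega^{n-1-j}$. Since $\ii\partial F\wedge\dbar F\leq\frac12F^2\omega$, we obtain
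$$\int_XF^2e^w\omega\wedge\Theta\leq2\int_XF^2e^w\hat\omega\wedge\Theta .$$
Taking $j=0,\dots,n-1$ in turn, we get $\int F^2e^wdm\leq2^n\int F^2e^w\Omega$.
\end{proof}

\begin{lemma}\label{ball}
For all $x\in X$ and $0<r\leq1$ we have
$$m(B_\omega(x,r))\geq cZ^{-12n-12}r^{8n}.$$
\end{lemma}

\begin{proof}
Let $B$ be an open set with $m(B)=\epsilon$, and let $F$ be Lipschitz with compact support in $B$. Choose a cut-off function $0\leq\zeta\leq1$ supported in $B$ and equal to $1$ on the support of $F$. Put $f=\zeta m/(\epsilon\Omega)$. Lemmas \ref{basic} and \ref{open} give $\int(\log^+(m/\Omega))^{2n+2}dm\leq CZ^{4n+5}$. By the Cauchy-Schwarz inequality on $B$, we may therefore take $K=CZ^{2n+3}\epsilon^{-1/2}$ in Lemma \ref{aux}.

By the inequality of arithmetic and geometric means, $u=\psi-w$ satisfies
$$\Delta u\geq n(2K\epsilon)^{-1/n}-n$$
on the support of $F$. Also $\osc u\leq L=CZ$ by Lemma \ref{oscl}. Applying (\ref{hardy}) to $u/L$ and $\Theta=\omega^{n-1}$, we find
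$$\int_X|\nabla F|^2dm\geq\epsilon^{-1/4n}\int_XF^2dm\quad\text{if }\epsilon\leq\epsilon_0=cZ^{-12n-12}.$$
Write $a(r)=m(B_\omega(x,r))$ and take $F=(3r/4-d(x,\cdot))_+$. Then
$$a(r/2)\leq16r^{-2}a(r)^{1+1/4n}\quad\text{whenever }a(r)\leq\epsilon_0 .$$
If $a(r)\leq\min(\epsilon_0,c_nr^{8n})$ with $c_n$ small, iteration shows that $a(2^{-j}r)$ decays faster than any exponential in $j$. This is impossible for a smooth metric.
\end{proof}

The upper bound in Theorem \ref{main1} is the case $\chi_0=\omega_X/(e^t-1)$ of the following proposition.

\begin{proposition}\label{upper}
We have $diam(X,\omega_1)\leq C(1+\log Z)$.
\end{proposition}

\begin{proof}
Let $h$ be the distance from a point, minus its $\Omega$-average. Restricting the integral in Lemma \ref{tail} to a unit ball about any point $y$ and using Lemma \ref{ball}, we get
$$cZ^{-12n-12}e^{2\lambda(|h(y)|-1)}\leq Ce^{\osc w}.$$
By Lemma \ref{oscl}, $|h|\leq C(1+\log Z)$ everywhere.
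\end{proof}

\section{Proof of the lower bound in Theorem \ref{main1}}

We keep the notation of section 2, with $\chi_0=a\omega_X$ and $a=1/(e^t-1)$. If $a\leq\alpha/2$, then $Z\leq C$ and there is nothing to prove. So we may assume $\alpha/2\leq a\leq A$. Then $\V_t$ is bounded above and below on $[0,1]$, and by nefness there is a fixed smooth function $\rho$ with $\chi_1+\ddbar\rho>0$. Let $D=diam(X,\omega_1)$.

\begin{lemma}\label{ding}
We have $\log Z\leq-\inf_Xv+C$.
\end{lemma}

\begin{proof}
For $t\in[0,1)$ put
$$\mathcal D(t)=(1-t)\log\int_Xe^{-\varphi_t/(1-t)}\Omega ,$$
and let $\mu_t$ be the probability measure proportional to $e^{-\varphi_t/(1-t)}\Omega$. Differentiating and using Jensen's inequality, we have
$$\mathcal D'(t)=\int_X\log(\mu_t/\omega_t^n)\,d\mu_t\geq-\log\V_1 .$$
Now $\mathcal D(0)=\log Z$, and $\mathcal D(t)\to-\inf\varphi_1$ as $t\to1$. The claim follows from Lemma \ref{basic}.
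\end{proof}

Let $P_sf$ be the value at time $1$ of the solution of $(\partial_t-\Delta)u=0$ with $u=f$ at time $1-s$. The Bochner formula along the flow gives $|\nabla P_sf|\leq P_s|\nabla f|$. For Lipschitz $f$ and $s\leq1/2$ we also have
\begin{equation}\label{energy}
\int_X(P_sf-f)^2\omega_1^n\leq C_n\int_{1-s}^1\int_X|\nabla f|^2\omega_t^n\,dt .
\end{equation}
Indeed, $R\geq-2n$ gives $\frac d{dt}\int(u-f)^2\omega_t^n\leq\int\big(\frac14|\nabla f|^2+2n(u-f)^2\big)\omega_t^n$. Write $P=P_{1/2}$ and $Pf(x)=\int f\,d\nu_x$.

\begin{lemma}\label{conc}
If $v$ attains its minimum at $x$, then
$$\nu_x\{v\leq\inf v+C\}\geq1/2 .$$
\end{lemma}

\begin{proof}
The function $U_t=\varphi_t+(1-t)\dot\varphi_t-\rho$ satisfies
$$(\partial_t-\Delta)U=tr_{\omega_t}(\chi_1+\ddbar\rho)-n\geq-n ,$$
and $\partial_tU=-(1-t)R\leq n$ for $t\in[1/2,1]$. Therefore $PU_1\leq PU_{1/2}+C\leq U_1+C$. Since $\rho$ is bounded, $\int(v-\inf v)\,d\nu_x\leq C$. We conclude by Markov's inequality.
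\end{proof}

\begin{lemma}\label{kernel}
For all $x\in X$ we have $\nu_x\leq Ce^{CD}\omega_{1/2}^n$.
\end{lemma}

\begin{proof}
Let $\mathcal N(x)$ be the Nash entropy of $\nu_x$. Since $R\geq-2n$ on $[1/2,1]$, the estimates of Bamler \cite[Theorems 5.9, 7.1 and 8.1]{Ba} give
$$|\nabla\mathcal N|_{\omega_1}\leq C,\qquad\nu_x\leq Ce^{-\mathcal N(x)}\omega_{1/2}^n,\qquad Vol_{\omega_1}(B_{\omega_1}(x,r))\leq Ce^{\mathcal N(x)+Cr^2}.$$
The $\omega_1$-length of a curve is at most the integral of $(tr_{\omega_X}\omega_1)^{1/2}$ along it with respect to $\omega_X$. So the segment inequality \cite{CC} on $(X,\omega_X)$ gives $\iint d_{\omega_1}\,\Omega\otimes\Omega\leq C$. Hence some $\omega_1$-ball of radius $C$ has $\Omega$-measure at least $1/2$. By Lemma \ref{basic} its volume is at least $c$, and thus $\mathcal N\geq-C$ at its centre. It follows that $\mathcal N\geq-C-CD$ everywhere.
\end{proof}

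The following lemma is the main step of this section.

\begin{lemma}\label{key}
Let $\psi$ be smooth, with $\sup\psi=0$ and $\ddbar\psi\geq-C_0\omega_X$. If $\nu_x\{\psi\leq-k\}\geq1/2$ for some $x\in X$ and $k\geq1$, then $k\leq Ce^{CD}$, where $C$ also depends on $C_0$.
\end{lemma}

\begin{proof}
Let $f=\max(\psi,-k)$. For $t\in[1/2,1]$,
\begin{align*}
\int_X|\nabla f|^2\omega_t^n&=2n\int_X(-f)\ddbar f\wedge\omega_t^{n-1}\\
&\leq2nk\int_X(C_0\omega_X+\ddbar f)\wedge\omega_t^{n-1}\leq Ck .
\end{align*}
By Lemma \ref{kernel}, $|\nabla Pf|^2\leq P|\nabla f|^2\leq Ce^{CD}k$. We have $f\geq-C$ on a set of $\Omega$-measure at least $1/2$, and this set has $m$-measure at least $c$. By (\ref{energy}) it contains a point $y$ with $Pf(y)\geq-C\sqrt k$. On the other hand $Pf(x)\leq-k/2$. Hence $k/2\leq C\sqrt k\,(1+De^{CD})$.
\end{proof}

Applying Lemma \ref{key} to $\psi=v$ and using Lemmas \ref{ding} and \ref{conc}, we obtain $1+\log Z\leq Ce^{CD}$. This completes the proof of Theorem \ref{main1}.

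\begin{proof}[Proof of Corollary \ref{cor}]
By the definition of $\alpha$, the supremum of $\I(t)$ over all initial metrics is finite for $t>t_*$ and infinite for $t<t_*$. It is also infinite at $t=t_*$, since otherwise Lemma \ref{open} would give a uniform bound at an exponent larger than $\alpha$. So (1) follows from Theorem \ref{main1}.

For (2), let $\chi_0$ be the $\omega_X$-harmonic representative of $[\omega_0]/(e^t-1)$. Its norm is at most $C/D$, so for large $D$ we may take $A=\alpha/2$. Then $Z\leq C$ and Proposition \ref{upper} applies.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Both parts use the same family of initial metrics, observed at different times. Fix local coordinates $z$ and a cut-off function $\zeta$ which equals $1$ on $\{|z|\leq r_0\}$ and is supported in $\{|z|<2r_0\}$, with $r_0$ small. For a fixed small $a_0>0$ and all small $\epsilon>0$, the function
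$$\phi_\epsilon=a_0\,\zeta\log(|z|^2+\epsilon)$$
has supremum $0$ and satisfies $\omega_X+\ddbar\phi_\epsilon>0$. Constants below are independent of $\epsilon$.

We first prove (1). Choose $t$ with $e^t-1=a_0/n$. After rescaling, $\varphi_0=n\zeta\log(|z|^2+\epsilon)$. Thus $Z$ is comparable to $\log(1/\epsilon)$, while
$$\int_Xe^{-\varphi_0}(1-\varphi_0)^{-2}\Omega\leq C .$$
We use a logarithmic barrier, as in \cite{DGG}. Put
$$b=-(n+3)\log(B-\varphi_0).$$
The metric $\hat\omega$ does not depend on $\epsilon$, so $\ddbar b\geq-\hat\omega/2$ for a large constant $B$. The function $f=e^{b-\varphi_0}$ has $N(f)\leq C$. Let $\psi$ be given by Lemma \ref{aux}. At a minimum point of $w-b-\psi/2$ we have $\omega\geq\frac12(\hat\omega+\ddbar\psi)$, and so $Ce^{w-\varphi_0}\geq e^{b-\varphi_0}$ there. Consequently
$$v\geq-(n+3)\log(B-\varphi_0)-C\quad\text{on }X.$$
By Lemma \ref{ding}, for small $\epsilon$ the set in Lemma \ref{conc} is contained in $\{\varphi_0\leq-cZ^{1/(n+3)}\}$. Lemma \ref{key}, applied to $\varphi_0$, gives $D\geq c\log Z-C$. This proves (1).

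For (2), it suffices to treat a curve $X$ of positive genus, since we can take its product with a flat torus. Choose $t$ with $e^t-1=a_0/2$. Then $Z$ is comparable to $1/\epsilon$. Consider the domains
$$U_1=X\setminus\{|z|\leq r_0/4\},\quad U_2=\{\sqrt\epsilon<|z|<r_0\},\quad U_3=\{|z|<4\sqrt\epsilon\}$$
with their complete hyperbolic metrics $\sigma_j$, normalized by $Ric(\sigma_j)=-\sigma_j$. Up to uniform constants, the density of $\sigma_2$ is
$$|z|^{-2}\min\big(\log(r_0/|z|),\,\log(|z|/\sqrt\epsilon)\big)^{-2}.$$
On $\{|z|<r_0\}$ the density of $\omega_0$ is at most $C+C\epsilon(|z|^2+\epsilon)^{-2}$. Hence $\omega_0\leq C\sigma_j$ on each $U_j$.

The metrics $(C+t)\sigma_j$ solve (\ref{unkrf}) and blow up at $\partial U_j$. By the maximum principle, $\omega_1\leq(C+1)\sigma_j$ on $U_j$. So $X\setminus\{|z|<r_0/2\}$ and $\{|z|\leq2\sqrt\epsilon\}$ have bounded diameter, and the annulus between them has diameter at most $C\log\log(1/\epsilon)$. This proves (2).

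\section{Proof of Theorem \ref{main3}}

In this section we compare distances for two metrics whose potentials are close. The idea is that, at most scales, the flow almost splits off a complex line along a geodesic. If the second metric were longer in this direction, a certain nonnegative potential would be uniformly superharmonic on a large disc in that line, which is impossible.

We use backward time $s$, so that $\partial_sg_s=Ric(g_s)$, and some standard stochastic analysis along the Ricci flow \cite{ACT, HaN}. Let $x_s$ be the Brownian motion generated by $\Delta$, driven by a Euclidean Brownian motion $\beta$. The space-time parallel transport $\parallel$ along $x_s$ is an isometry which commutes with $J$. If $(\partial_s+\Delta)F=0$, then $F_s(x_s)$ is a martingale with differential $\langle\nabla F,d\beta\rangle$, and $dF_s(\parallel_se)$ is a martingale for every initial vector $e$. In particular $P_sG(x)=\E_xG(x_s)$ satisfies
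\begin{equation}\label{grad}
|\nabla P_sG|\leq s^{-1/2}\sup|G|,\qquad P_sG^2-(P_sG)^2\leq sP_s|\nabla G|^2 .
\end{equation}

Suppose that $\xi_s$ is parallel along $x_s$, with any initial law independent of the later increments of $\beta$. Define a vector field by $Y_s(x_s)=\E[\xi_s|x_s]$. The law $\mu_s$ of $x_s$ and the vector measure $Y_s\mu_s$ both solve the conjugate heat equation. Hence
\begin{equation}\label{drop}
\frac d{ds}\E|Y_s|^2=-\E|\nabla Y_s|^2 .
\end{equation}

We write $\Hs F(Y,Y)=\frac12\big(\nabla^2F(Y,Y)+\nabla^2F(JY,JY)\big)$ for the tensor associated to $\ddbar F$. Consider a flow on $s\in[0,4]$ with $R\geq-1$, a fixed K\"ahler metric $g'$ with K\"ahler form $\omega'$, and a smooth function $W\geq0$ such that
\begin{equation}\label{W}
W_0\leq1,\qquad g'=g_s-sRic(g_s)-\Hs W_s,\qquad(\partial_s+\Delta)W=n-tr_\omega\omega' .
\end{equation}
Let $h$ be $1$-Lipschitz for $g'$, so that $|\nabla h|^2\leq tr_\omega\omega'$. With $c_0=1+4n$, (\ref{W}) gives
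\begin{equation}\label{EW}
\E_xW_s(x_s)+\E_x\int_0^s|\nabla h|^2\leq c_0\qquad\text{for all }x\in X,\ s\leq4.
\end{equation}
So $H=\int_3^4P_sh\,ds$ satisfies $|\nabla H|\leq\sqrt{c_0}$. We want to improve this constant to almost $1$.

Let $\gamma:[0,\ell]\to X$ be a piecewise smooth curve with $|\gamma'|_{g_0}\leq1$. Start $x_s$ at $\gamma(a)$, where $a$ is uniformly distributed, and put
$$E_s=\parallel_s\gamma'(a),\qquad V_s(x_s)=\E[E_s|x_s].$$

\begin{lemma}\label{local}
For any $\eta>0$ there exist $\ell,\epsilon>0$, depending only on $n$ and $\eta$, such that if $\E|V_1|^2-\E|V_4|^2\leq\epsilon$, then
$$|H(\gamma(\ell))-H(\gamma(0))|\leq(1+\eta)\ell .$$
\end{lemma}

\begin{proof}
We will choose large parameters $\Lambda,K,\ell$ in this order, and then $\epsilon$. The symbol $o(1)$ denotes a quantity which tends to $0$ with $\epsilon$, uniformly in all data, when $n,\Lambda,K,\ell$ are fixed. Put $L=(H(\gamma(\ell))-H(\gamma(0)))/\ell$, so that $|L|\leq\sqrt{c_0}$.

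\medskip\noindent{\bf Step 1.} For $s\geq1$ let $\xi_s$ be the parallel transport of $V_1(x_1)$. By the Markov property $\E[\xi_s|x_s]=V_s$. Together with (\ref{drop}), this gives
\begin{equation}\label{par}
\E|\xi_s-V_s|^2\leq\epsilon\quad(1\leq s\leq4),\qquad\E\int_1^4|\nabla V|^2\leq\epsilon .
\end{equation}
For $|b|\leq\Lambda$, let $\E^b$ be the expectation for the process with the additional drift $bJV_s$ during $s\in[1,2]$. Its Girsanov density has $L^4$-norm at most $C_\Lambda$, for any starting point. So under $\E^b$ the quantities in (\ref{par}) satisfy $\E^b|\xi_s-V_s|^2=o(1)$ and $\E^b\int_1^2|\nabla V|=o(1)$.

Fix $\sigma\in[3,4]$ and a function $G$ with $|G|\leq1$. Put $F_s(x)=\E^b[G(x_\sigma)|x_s=x]$. By (\ref{grad}) and Duhamel's formula, for $s\in[1,2]$,
$$\sup|\nabla F_s|\leq1+\Lambda\int_s^2(r-s)^{-1/2}\sup|\nabla F_r|\,dr ,$$
whence $|\nabla F_s|\leq C_\Lambda$. On this interval the process $dF_s(\xi_s)$ has drift $-b\,dF(J\nabla_\xi V)$, and similarly for $J\xi$. So $\E^bdF_s(\xi_s)$ and $\E^bdF_s(J\xi_s)$ are constant on $[1,2]$ up to $o(1)$.

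At $s=1$ the first of these equals $\E\,dF_1(E_1)=\E\,dF_0(\gamma'(a))$. Differentiating the Girsanov density and using It\^o's isometry, we also have $\partial_b\E^bG(x_\sigma)=\int_1^2\E^bdF_s(JV_s)\,ds$. Therefore
\begin{align}
\E^bdF_2(\xi_2)&=\ell^{-1}\big(\E^b_{\gamma(\ell)}G(x_\sigma)-\E^b_{\gamma(0)}G(x_\sigma)\big)+o(1),\label{xdir}\\
\E^bdF_2(J\xi_2)&=\partial_b\E^bG(x_\sigma)+o(1).\label{ydir}
\end{align}

\medskip\noindent{\bf Step 2.} For $s\in[3,4]$ let $\mu_s$ be the law of $x_s$ under $\E^b$, and put $Y_s=\E^b[\xi_s|x_s]$. We write $\iint$ for $\int_3^4\int_X\cdot\,d\mu_s\,ds$, and $\|\cdot\|_p$ for the associated norms. Conditional expectation is an orthogonal projection, so (\ref{drop}) gives
\begin{equation}\label{Ypar}
\|Y-V\|_2+\|\nabla Y\|_2=o(1).
\end{equation}
Perelman's monotonicity bounds the Fisher information of a conjugate heat kernel by $C_n$ once it has evolved for a time between $1$ and $2$, given that $R\geq-1$ (\cite{P}, \cite[Proposition 5.13]{Ba}). The measure $\mu_s$ is an average of such kernels based at $s=2$. By convexity, its density satisfies $\|\nabla\log\mu\|_2\leq C_n$.

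Define $S$ and $S'$ by
$$\int dG(Y)\,d\mu_\sigma=\int GS\,d\mu_\sigma,\qquad\int dG(JY)\,d\mu_\sigma=\int GS'd\mu_\sigma .$$
There is no drift after $s=2$. Hence
$$\int GS\,d\mu_\sigma=\E^bdF_2(\xi_2)=\E^b\Big[G(x_\sigma)\int_2^3\langle\xi,d\beta\rangle\Big],$$
and likewise for $S'$ with $J\xi$. The stochastic integrals are conditionally Gaussian with variance at most $1$, so $\|S\|_4+\|S'\|_4\leq C$. By (\ref{xdir}), $\|S\|_1\leq2/\ell+o(1)$. Interpolation gives
\begin{equation}\label{S}
\|S\|_2\leq C\ell^{-1/3}+o(1).
\end{equation}

\medskip\noindent{\bf Step 3.} Put $p=e^{-W/K}$ and $\hat W=K(1-p)$. By (\ref{W}) we have $(\partial_s+\Delta)\hat W\leq n-|\nabla\hat W|^2/(2K)$. Since $0\leq\hat W\leq K$, it follows that $\|\nabla\hat W\|_2\leq C_K$. The identity
$$Ric(Y,Y)=\dv\big(\nabla_YY-(\dv Y)Y\big)+(\dv Y)^2-tr(\nabla Y\circ\nabla Y)$$
and an integration by parts give
$$\Big|\iint sp\,Ric(Y,Y)\Big|\leq C\|\nabla Y\|_2\big(\|\nabla Y\|_2+\|\nabla p\|_2+\|\nabla\log\mu\|_2\big)=o(1).$$
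We integrate the inequality $\Hs\hat W\leq p\Hs W$ against $Y\otimes Y$, and integrate by parts on the left. Using (\ref{W}) and (\ref{Ypar}), we obtain
\begin{equation}\label{mainineq}
\frac12\iint\big(d\hat W(Y)S+d\hat W(JY)S'\big)\leq1-\iint p\,g'(Y,Y)+o(1).
\end{equation}

We now bound the last integral from below. Let $h_s$ be the truncation of $h-P_sh(\gamma(0))$ to $[-\ell^2,\ell^2]$. By (\ref{grad}) and (\ref{EW}), at either endpoint $x$ of $\gamma$ we have
$$\int_3^4\mathrm{Var}_x\,h(x_s)\,ds\leq C,\qquad\int_3^4\E_x\big(h(x_s)-P_sh(\gamma(0))\big)^2ds\leq C\ell^2 .$$
The second bound shows that the truncation changes the time integral of the mean by at most $C$. The first shows that passing from $\E_x$ to $\E^b_x$ changes it by at most $C_\Lambda$. So (\ref{xdir}) gives
$$\iint dh_s(Y)=L+O(C_\Lambda/\ell)+o(1).$$
Since $(1-p)^4\leq W/K$, H\"older's inequality and (\ref{EW}) give $\iint(1-p)|\nabla h|\leq C_\Lambda K^{-1/4}$. Set
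$$\delta=C_\Lambda K^{-1/4}+C_{\Lambda,K}\,\ell^{-1/3}+o(1).$$
As $g'(Y,Y)\geq dh_s(Y)^2$, we conclude that
\begin{equation}\label{lowerg}
\iint p\,g'(Y,Y)\geq\Big(\iint p\,dh_s(Y)\Big)^2\geq L^2-\delta .
\end{equation}

\medskip\noindent{\bf Step 4.} Let $\theta$ be the truncation of $d\hat W(JV)$ to $[-\ell,\ell]$. Neither $\hat W$ nor $\theta$ depends on $b$. By (\ref{Ypar}) and the bound for $\|\nabla\hat W\|_2$,
$$\|d\hat W(JY)-\theta\|_{4/3}\leq C_K\ell^{-1/2}+o(1).$$
Define $\mathcal A(b)=\iint\hat W$ and $\mathcal B(b)=\iint\theta$. We apply (\ref{ydir}) to the bounded functions $\hat W$ and $\theta$, and use the $L^4$-bound for $S'$. After enlarging the constants in $\delta$, this gives
$$|\mathcal A'-\mathcal B|\leq\delta,\qquad\Big|\mathcal B'-\iint d\hat W(JY)S'\Big|\leq\delta .$$
By (\ref{S}), (\ref{mainineq}) and (\ref{lowerg}), we get $\mathcal B'\leq2(1-L^2+C\delta)$ on $[-\Lambda,\Lambda]$. Integrating twice,
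$$0\leq\mathcal A(\Lambda)+\mathcal A(-\Lambda)\leq2\mathcal A(0)+2\Lambda^2(1-L^2+C\delta).$$
Since $\mathcal A(0)\leq c_0$ by (\ref{EW}), we have $L^2\leq1+c_0\Lambda^{-2}+C\delta$. The lemma follows by choosing the parameters in the stated order.
\end{proof}

We return to a solution $\omega_t$ of (\ref{unkrf}) on $[0,1]$, with $s=1-t$.

\begin{proposition}\label{compare}
For any $\eta>0$ there exists $N_0=N_0(n,\eta)$ such that the following holds for $N\geq N_0$. Let $\omega'=\omega_1+\ddbar u$ be a K\"ahler metric with $\osc u\leq\frac12\,16^{-N}$, and let $h$ be $1$-Lipschitz for $\omega'$. Let $H_j$ be the average of $P_sh$ over $s\in[3\cdot4^{-j},4^{1-j}]$. Then for all $x,y\in X$,
$$\min_{N<j\leq2N}|H_j(x)-H_j(y)|\leq(1+\eta)d_{\omega_1}(x,y)+\eta .$$
\end{proposition}

\begin{proof}
For $\tau=4^{-j}$ with $N<j\leq2N$, and $s\leq4\tau$, put
$$W_s=\int_0^srR_{1-r}\,dr+\sup u-u+16n\tau^2 .$$
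For large $N$ we have $W\geq0$ and $W_0\leq\tau$. The equation $\partial_tRic=\ddbar R$ shows that
$$\omega'=\omega_{1-s}-sRic(\omega_{1-s})-\ddbar W_s .$$
Taking the trace gives the last equation in (\ref{W}). So (\ref{W}) holds after parabolic rescaling by $\tau^{-1}$.

Let $\ell,\epsilon$ be given by Lemma \ref{local} for $\eta/2$. Join $x$ to $y$ by a minimal geodesic of unit speed. Extend it by a constant, so that its parameter interval has a length $\ell_0\leq d_{\omega_1}(x,y)+\ell2^{-N}$ which is a positive multiple of $\ell2^{-N}$. Choose $a$ uniformly in this interval and define $E_s$ as before. Subdivide the interval into pieces of length $\ell2^{-j}$, and let $I_j$ be the piece containing $a$. Then
$$e_j(s)=\E\big|\E[E_s\,|\,x_s,I_j]\big|^2\in[0,1]$$
is nonincreasing in $s$ and nondecreasing in $j$. Hence
$$\sum_{j=N+1}^{2N}\big(e_j(4^{-j})-e_j(4^{1-j})\big)\leq\sum_{j=N+1}^{2N}\big(e_j(4^{-j})-e_{j-1}(4^{1-j})\big)\leq1 .$$
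So for some $j$, the hypothesis of Lemma \ref{local} holds after rescaling on all but a proportion $1/(N\epsilon)$ of the pieces. On the remaining pieces we use $|\nabla H_j|\leq\sqrt{c_0}$. Thus
$$|H_j(x)-H_j(y)|\leq\big(1+\eta/2+\sqrt{c_0}/(N\epsilon)\big)\ell_0 ,$$
which proves the proposition for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Consider two solutions of (\ref{unkrf}) starting in $[\omega_X]$. By Lemma \ref{oscl}, at time $2/\alpha$ they differ by a potential whose oscillation is bounded independently of the initial metrics. The maximum principle preserves this bound at all later times.

Now let $t$ be large and rescale as in section 2. We obtain time one slices $\omega$ and $\tilde\omega=\omega+\ddbar u$ with $\osc u\leq Ce^{-t}$. For both flows $\int e^{-2\varphi_0}\Omega\leq C$. Let $d,\tilde d$ be their distance functions and $m,\tilde m$ their normalized volume forms. By Proposition \ref{upper} and Lemma \ref{ball}, both diameters are bounded, and balls of radius $r\leq1$ have measure at least $cr^{8n}$. By Lemma \ref{basic}, smallness of a set for any one of $m,\tilde m,\Omega$ implies smallness for the other two, uniformly.

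Fix $\eta>0$. Choose an $\eta$-net $z_1,\dots,z_k$ for $\tilde d$ with $k\leq C\eta^{-8n}$, and let $h^i=\tilde d(z_i,\cdot)$. Since $K_X$ is nef, for $t'\in[1/2,1]$ we have
$$\int_X|\nabla h^i|^2\omega_{t'}^n\leq n\int_X\tilde\omega\wedge\omega_{t'}^{n-1}\leq n\V_1 .$$
So (\ref{energy}) gives $\|H^i_j-h^i\|_{L^2(m)}\leq C2^{-j}$. Hence $|H_j^i-h^i|\leq\eta$ for all $i$ and all $j>N$, outside a set $E$ with $m(E)\leq Ck\eta^{-2}4^{-N}$.

For fixed large $N$ and all sufficiently large $t$, Proposition \ref{compare} applies. Choosing $z_i$ within $\tilde d$-distance $\eta$ of $x$, we obtain
$$\tilde d(x,y)\leq|h^i(x)-h^i(y)|+2\eta\leq(1+\eta)d(x,y)+5\eta\qquad(x,y\notin E).$$
The same holds with the two flows interchanged, outside a set $\tilde E$ of small $\tilde m$-measure. If $N$ is large enough in terms of $\eta$, then $E\cup\tilde E$ contains no ball of radius $\eta$ for either metric. Its complement is then $\eta$-dense in both spaces, and $|d-\tilde d|\leq C\eta$ on it. Therefore the Gromov-Hausdorff distance is at most $C\eta$. No choice depended on the initial metrics, so the theorem is proved.
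\end{proof}

\end{document}
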